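# Unitary R-matrices with two eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unitary solutions of the Yang–Baxter equation with two eigenvalues have been classified apart from one family, which belongs to $SU(3)$ at level 3. We prove that this family exists in dimension $d$ exactly when $4$ divides $d$. This completes the classification, and determines every dimension in which the braid representations of the vector object of $SU(3)_3$ can be localized.

## 1. Results

An *R-matrix of dimension $d$* is an invertible operator $R$ on $W\otimes W$, where $W=\mathbb C^d$, such that $R_1R_2R_1=R_2R_1R_2$. Here $R_i$ acts on the factors $i,i+1$ of a tensor power of $W$. Two unitary R-matrices are *equivalent* if they define equivalent representations of every braid group.

We study unitary R-matrices with exactly two eigenvalues. After multiplication by a phase these are $-1$ and $q$. The case $q=1$ is classified in [LPW], so assume $q\ne\pm1$. Let $P$ be the spectral projection for $-1$, and put $\eta=\operatorname{rank}(P)/d^2$. We call $(q,\eta,d)$ the *type* of $R$. Lechner [L] reduced the classification to a single existence question.

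**1.1 Theorem (Lechner).** *The type determines $R$ up to equivalence, and has one of the forms*
$$(\pm i,\tfrac12,2m),\qquad (e^{\pm i\pi/3},\tfrac13,3m),\qquad (e^{\pm i\pi/3},\tfrac23,3m),\qquad (e^{\pm i\pi/3},\tfrac12,2m).$$
*The first three occur for all $m\ge1$.*

The problem left open is to find the $m$ for which the fourth occurs. It goes back to the localization problem of Rowell and Wang [RW]. Let $X$ be the vector object of the modular category $SU(3)_3$. Braids generate the algebras $\operatorname{End}(X^{\otimes n})$. A *localization* of $X$ is an R-matrix, not necessarily unitary, such that sending the $i$-th braid generator to $R_i$ defines an embedding $\operatorname{End}(X^{\otimes n})\to\operatorname{End}(W^{\otimes n})$ for every $n$.

Galindo, Hong and Rowell [GHR] excluded a unitary localization of dimension 2. Galindo's general existence theorem [G] provides one in some dimension. The following theorem decides all dimensions.

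**1.2 Theorem.**

(1) *$X$ has a localization of dimension $d$ if and only if $4\mid d$.*

(2) *A unitary R-matrix of type $(e^{\pm i\pi/3},\frac12,d)$ exists if and only if $4\mid d$.*

Tensoring an R-matrix with the identity R-matrix of dimension $m$ multiplies $d$ by $m$ and preserves $q$ and $\eta$. We call the result an *amplification*.

**1.3 Corollary.** *Up to a phase and equivalence, a unitary R-matrix with two eigenvalues is either involutive or an amplification of one of the R-matrices of dimension $2$, $3$ or $4$ listed in 2.3.*

Section 4 gives an example showing that braid group characters cannot detect the obstruction. Section 5 comments on the hypotheses.

### 1.4 Remarks

(1) The new assertion is nonexistence for $d=6,10,14,\dots$, with or without unitarity. No novelty is claimed for $d=4$. Our example realizes the quaternionic representation of Goldschmidt and Jones [Ro] by Pauli matrices, and to our knowledge such a realization appears in [GR].

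(2) The determinant step in 3.4 parallels Siehler's treatment of braided near-group categories [S, 3.1 and 3.8]. He writes the hexagon for the noninvertible object as a matrix equation and takes its determinant. The degree zero part of $SU(3)_3$ is a braided near-group category, with noninvertible object $Y$. We obtain a solution of the hexagon equation by rotating a ring of copies of $W$, and take a determinant on the multiplicity space of $Y$. This determinant and a trace congruence show that the space has even dimension.

(3) Determinants are also used to control twists in [E] and to obstruct anomalous group actions in [EGP]. The correspondence between rotations and central objects is standard from the tube algebra [M] and from generalized indicators [NS]. The operator in 3.5 is a symmetry line of the kind familiar from anyon chains.

## 2. The invariants

### 2.1 Notation

Let $\mathcal C$ be the unitary modular category $SU(3)_3$, taken to be strict pivotal. We write tensor products of objects by juxtaposition, the braiding as $\sigma$, and $\omega=e^{2\pi i/3}$. The duality maps we need are
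$$\mathrm{ev}_A:A^*A\to1,\qquad \mathrm{coev}_A:1\to AA^*,\qquad \mathrm{coev}'_A:1\to A^*A.$$

The following data are standard. The category is graded by $\mathbb Z/3$ and has ten simple objects.

| objects | degree | dimension | twist |
|---|---|---|---|
| $1,\ g,\ g^2$ | $0$ | $1$ | $1$ |
| $Y$ | $0$ | $3$ | $-1$ |
| $g^iX$ | $1$ | $2$ | ninth roots of unity |
| $g^iX^*$ | $2$ | $2$ | ninth roots of unity |

They satisfy $g^3=1$, $gY=Y$, and
$$YY=1+g+g^2+2Y,\qquad XX^*=1+Y,\qquad XX=X^*+gX^*,\qquad YX=X+gX+g^2X.$$
The double braiding of $g$ with a simple object is $1$ in degree zero and a primitive cube root of unity in the other degrees.

Since $Y$ occurs in $X^3$, the fusion rules show that *for $a\ge4$, every simple object of degree $a$ modulo 3 occurs in $X^a$.*

### 2.2 Extracting the invariants

For $R=q-(1+q)P$, the Yang–Baxter equation reads
$$P_1P_2P_1-P_2P_1P_2=\gamma(P_1-P_2),\qquad \gamma=\frac q{(1+q)^2}.\tag{1}$$
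Let $\mathcal H_n$ be the Hecke $*$-algebra generated by projections $p_1,\dots,p_{n-1}$, where adjacent generators satisfy (1) and the others commute. For each $\eta$ there is a unique normalized trace on the tower with $\operatorname{tr}(xp_n)=\eta\operatorname{tr}(x)$ for all $x\in\mathcal H_n$. It is called the Markov trace [W].

Let $R$ be unitary. Then the normalized matrix trace $\tau$ pulls back to the Markov trace. This is known from [CL], and here is a short proof.

Let $\varphi$ be the normalized partial trace of $R$ over its second factor, and let $\varphi_i$ be $\varphi$ acting on factor $i$. The braid relation gives
$$\tau(R_1^{\pm1}\varphi_2R_1^{\mp1}\varphi_1^*)=\tau(R_1^{\pm1}R_2R_1^{\mp1}\varphi_1^*)=\tau(R_2^{\mp1}R_1R_2^{\pm1}\varphi_1^*)=\tau(R_1\varphi_1^*)=\tau(\varphi\varphi^*).$$
This is the equality case of the Cauchy–Schwarz inequality, so $R^{\pm1}\varphi_2R^{\mp1}=\varphi_1$. Hence $R$ anticommutes with $\varphi_1-\varphi_2$. As $R$ has no pair of opposite eigenvalues, $\varphi_1=\varphi_2$. So $\varphi$ is a scalar, which gives the Markov property. In particular the type determines all the braid characters, and therefore the equivalence class.

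Now let $\gamma=\frac13$ and $\eta=\frac12$. We use the following description of $\mathcal C$ from [W, KW]; see also [Ro]. Sending $p_i$ to the projection onto $X^*\subset XX$ in positions $i,i+1$ defines a surjective $*$-homomorphism $\mathcal H_n\to\operatorname{End}(X^n)$. The normalized categorical trace pulls back to the Markov trace with $\eta=\frac12$. The braiding $\sigma_{X,X}$ is a scalar multiple of the image of $q-(1+q)p_1$, with $q=e^{i\pi/3}$.

Suppose $R$ is unitary of type $(e^{\pm i\pi/3},\frac12,d)$. The matrix trace and the categorical trace are both positive and faithful. So the maps from $\mathcal H_n$ to $\operatorname{End}(W^{\otimes n})$ and to $\operatorname{End}(X^n)$ have the same kernel, namely $\{x:\operatorname{tr}(x^*x)=0\}$. We obtain unital embeddings
$$\phi_n:\operatorname{End}(X^n)\to\operatorname{End}(W^{\otimes n}),\qquad \phi_{a+b}(f\otimes f')=\phi_a(f)\otimes\phi_b(f'),\tag{2}$$
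and $\phi_2(\sigma_{X,X})$ is a localization. Every localization also gives maps as in (2), because the identity can be checked on braid generators.

### 2.3 Realizing the parameters

It is enough to give orthogonal projections $P$ satisfying (1). The same projection serves for $q$ and $\bar q$.

1\. *Dimensions 2 and 3.* Let $x,z$ be the shift and clock matrices of order $d$. Let $P$ project onto the fixed space of $x\otimes z$. Then $P_1P_2P_1=\frac1dP_1$ and $P_2P_1P_2=\frac1dP_2$. This gives the types $(\pm i,\frac12,2)$ and $(e^{\pm i\pi/3},\frac13,3)$. Replacing $P$ by $1-P$ preserves (1) and gives $(e^{\pm i\pi/3},\frac23,3)$.

2\. *Dimension 4.* Let $W=\mathbb C^2\otimes\mathbb C^2$, let $x,z$ be the Pauli matrices, and set
$$u=i\,(z\otimes1)\otimes(1\otimes x),\qquad v=i\,(1\otimes z)\otimes(x\otimes z),\qquad w=uv.$$
These are traceless skew-Hermitian quaternion units, so $h=u+v+w$ satisfies $h^2=-3$. Each of $u_1,v_1,w_1$ commutes with its namesake among $u_2,v_2,w_2$ and anticommutes with the other two. Expansion gives
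$$h_1h_2h_1=h_2+2\Xi,\qquad h_2h_1h_2=h_1+2\Xi,$$
where $\Xi=(v_1-w_1)u_2+(w_1-u_1)v_2+(u_1-v_1)w_2$. It follows that $P=\frac12(1+h/\sqrt{-3})$ satisfies (1) with $\gamma=\frac13$. The type is $(e^{\pm i\pi/3},\frac12,4)$.

### 2.4 Note

For completeness we recover the list in 1.1. Wenzl [W] proves that a positive Markov trace with $|q|=1$, $q\neq\pm1$ and $0<\eta<1$ requires
$$q=e^{\pm2\pi i/\ell},\qquad \eta=\frac{\sin((s-1)\pi/\ell)}{2\cos(\pi/\ell)\sin(s\pi/\ell)}$$
for some integers $\ell,s$ with $2\le s\le\ell-2$.

By (1), the operator $(P_1P_2P_1-\gamma P_1)/(1-\gamma)$ is a projection. Its normalized trace $\eta(\eta-\gamma)/(1-\gamma)$ is therefore rational, as is $\eta$. Hence $\gamma^{-1}=4\cos^2(\pi/\ell)$ is rational, and $\ell$ is $4$ or $6$. This gives the listed pairs $(q,\eta)$. The conditions on $d$ follow from $\eta d^2\in\mathbb Z$.

## 3. Proofs

In 3.1–3.5 we assume only that unital homomorphisms satisfying (2) are given, with $\dim W=d>0$.

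### 3.1 The multiplicity spaces

For $a\ge4$ and an object $A$ of degree $a$ modulo 3, put
$$F_a(A)=\operatorname{Hom}(X^a,A)\otimes_{\operatorname{End}(X^a)}W^{\otimes a}.$$
This is a linear functor, and $F_a(X^a)=W^{\otimes a}$. By (2), tensoring morphisms and vectors defines natural, associative maps
$$J_{A,B}:F_a(A)\otimes F_b(B)\to F_{a+b}(AB).$$
The map is invertible when $A=X^a$ and $B=X^b$. Every admissible $A$ is a summand of a multiple of $X^a$, and likewise for $B$. So every $J_{A,B}$ is invertible.

We claim that
$$\dim F_a(A)=(d/2)^a\dim A.\tag{3}$$
The numbers $\dim F_c(1)$, for $c=6,9,12,\dots$, are nonzero, because $F_c(1)\otimes F_6(X^{c+6})\cong W^{\otimes(c+6)}$. They multiply when the indices are added, so they equal $\mu^c$ for a fixed $\mu>0$.

Since $F_{a+c}(A)\cong F_a(A)\otimes F_c(1)$, the number $\mu^{-a}\dim F_a(A)$ does not depend on $a$. It defines a character of the fusion ring that is nonnegative on simple objects. The only such character is the Frobenius–Perron dimension [EGNO, 3.3.6]. Taking $A=X^a$ gives $d=2\mu$, which proves (3).

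### 3.2 The hexagon on a ring

Fix $k\ge4$ and put $n=6k$. Let $H$ be the functor $F_n$, extended by zero on objects of nonzero degree. Suppose $A$ has degree $a$ and $B$ has degree $-a$, where $4\le a\le n-4$. Interchanging the vector spaces $F_a(A)$ and $F_{n-a}(B)$ gives a natural isomorphism
$$r_a(A,B)=J_{B,A}\circ\mathrm{flip}\circ J_{A,B}^{-1}:\ H(AB)\to H(BA).$$
By associativity of $J$,
$$r_{a+b}(AB,C)=r_b(B,CA)\,r_a(A,BC)\qquad\text{if } a,\ b,\ n-a-b\ge4,\tag{4}$$
since both sides are the same permutation of three vector spaces. Also
$$r_{n-a}(B,A)\,r_a(A,B)=1.\tag{5}$$

We next remove the dependence on $a$. For $c=6,9,\dots,n-6$, let $T_c=r_c(1,-)$. This is a natural automorphism of $H$. By (4), $T_{c+c'}=T_cT_{c'}$ whenever $c+c'\le n-6$. In particular $T_6$ and $T_9$ commute, and $T_6^3=T_9^2$. With $T=T_9T_6^{-1}$ we therefore have $T_c=T^{c/3}$ for all these $c$.

Putting $A=1$ or $B=1$ in (4) gives $r_{a+c}=r_aT_c=T_cr_a$. Take $a\in\{4,5,6\}$. Then $r_a$ commutes with $T$, and $r_{a+3i}=T^ir_a$ for all $i\ge2$ in the allowed range. This also holds for $i=1$, because $T^2r_{a+3}=r_{a+9}=T^3r_a$.

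The natural endomorphisms of $H$ form a finite-dimensional complex algebra, so $T$ has a cube root $S$ that is a polynomial in $T$. It commutes with every $r_a$. The maps
$$\rho_{A,B}=S^{-a}r_a(A,B)$$
are independent of the choice of $a$, and we extend them additively to all objects. Equations (4) and (5) become
$$\rho_{AB,C}=\rho_{B,CA}\,\rho_{A,BC},\qquad \rho_{1,A}=1,\qquad \rho_{A,1}=S^{-n}=T_6^{-k}.\tag{6}$$

By semisimplicity, $H=\operatorname{Hom}(L,-)$ for an object $L$ of degree zero. Duality identifies $H(AB)$ with $\operatorname{Hom}(A^*L,B)$, and $H(BA)$ with $\operatorname{Hom}(LA^*,B)$. Yoneda's lemma then gives natural isomorphisms $e_A:LA\to AL$ such that
$$\rho_{A,B}(f)=(\mathrm{ev}_A\otimes1_{BA})(1_{A^*}\otimes f\otimes1_A)(e_{A^*}\otimes1_A)(1_L\otimes\mathrm{coev}'_A).\tag{7}$$
Substituting (7) into the first equation of (6) gives the hexagon
$$e_{AB}=(1_A\otimes e_B)(e_A\otimes1_B).$$
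Thus $(L,e)$ is an object of the Drinfeld center $Z(\mathcal C)$. It depends on $k$.

By naturality, $\rho_{A,1}$ is precomposition with $\rho_{L,1}(1_L)$. By (7), this morphism is the curl $\theta_L^{-1}$, where $\theta$ is the twist of $Z(\mathcal C)$. The last equation of (6) therefore says that
$$T_6^{\,k}(f)=f\circ\theta_L.\tag{8}$$

### 3.3 The summands of $L$

Since $\mathcal C$ is modular, $Z(\mathcal C)\simeq\mathcal C\boxtimes\mathcal C^{\rm rev}$ [M]. The simple object $A\boxtimes B$ has underlying object $AB$, twist $\theta_A\theta_B^{-1}$, and half-braiding
$$e_C=(\sigma_{A,C}\otimes1)(1\otimes\sigma_{C,B}^{-1}).$$
In particular $\sigma_{AB,g}=\lambda e_g$, where $\lambda$ is the double braiding of $B$ with $g$.

As $L$ has degree zero, its simple summands are of four kinds.

| kind | summand | $\dim\operatorname{Hom}(AB,Y)$ | twist | $\lambda$ |
|---|---|---|---|---|
| 0 | $g^i\boxtimes g^{i'}$ | $0$ | $1$ | $1$ |
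| 1 | $g^i\boxtimes Y$ or $Y\boxtimes g^i$ | $1$ | $-1$ | $1$ |
| 2 | $Y\boxtimes Y$ | $2$ | $1$ | $1$ |
| 3 | $g^iX\boxtimes g^{i'}X^*$ or $g^iX^*\boxtimes g^{i'}X$ | $1$ | a ninth root of unity | $\omega^{\pm1}$ |

Let $\nu_s(k)$ count the summands of kind $s$, with multiplicity. By (3),
$$3(d/2)^{6k}=\dim H(Y)=\nu_1(k)+2\nu_2(k)+\nu_3(k).\tag{9}$$
We will show that $\nu_1(k)$ and $\nu_3(k)$ are both even when $k$ is sufficiently divisible. Write $V=F_6(Y)$ and $E=F_6(1)$. These spaces do not depend on $k$.

### 3.4 The parity of $\nu_1$

Use $J$ to identify $H(Y)$ with $V\otimes E^{\otimes(k-1)}$, and put
$$M=\mathrm{flip}\circ J_{1,Y}^{-1}\circ J_{Y,1}\in GL(V\otimes E).$$
The operator $T_6$ first rewrites the initial $V\otimes E$ as $E\otimes V$, and then moves the first factor to the end. Hence
$$T_6=(1_V\otimes\pi)(M\otimes1),$$
where $\pi$ is a cyclic permutation of the $k-1$ copies of $E$. A permutation matrix has determinant $\pm1$. Taking determinants of (8) on $H(Y)$, and using the table, we get
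$$\Big(\pm(\det M)^{(\dim E)^{k-2}}\Big)^{k}=(-1)^{\nu_1(k)}\zeta_k,\qquad \zeta_k^9=1.\tag{10}$$

The matrix $M$ does not depend on $k$. The case $k=4$ of (10) shows that $\det M$ is a root of unity, say of order $o_1$. If $2o_1\mid k$, the left side of (10) is $1$. Raising to the ninth power gives
$$\nu_1(k)\text{ is even whenever }2o_1\mid k.\tag{11}$$

### 3.5 The parity of $\nu_3$

Let $k=2j$ with $j\ge2$. We compute the trace of one operator in two ways.

1\. *The trace is a power sum.* Consider the morphisms
$$\alpha=1_Y\otimes\mathrm{coev}_g\otimes1_Y:\ YY\to(Yg)(g^*Y),$$
$$\beta=(\mathrm{ev}_g\otimes1_{YY})(1_{g^*}\otimes\sigma_{YY,g}):\ (g^*Y)(Yg)\to YY.$$
Put $V'=F_6(Yg)$ and $V''=F_6(g^*Y)$. Through $J$ these morphisms give linear maps
$$\hat\alpha:V\otimes V\to V'\otimes V'',\qquad \hat\beta:V''\otimes V'\to V\otimes V.$$

Define $U$ on $H(Y^k)\cong V^{\otimes k}$ by first applying $\hat\alpha$ to the pairs of factors $(1,2),(3,4),\dots,(k-1,k)$, and then $\hat\beta$ to the pairs $(2,3),(4,5),\dots,(k,1)$. Choose bases, and write input indices below and output indices above. Then
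$$\operatorname{Tr}U=\sum\ \prod_{i\in\mathbb Z/j}\hat\alpha_{s_it_i}^{\,b_ic_i}\ \hat\beta_{c_ib_{i+1}}^{\,t_is_{i+1}}=\operatorname{Tr}N^j,\qquad N_{(s,b),(s',b')}=\sum_{t,c}\hat\alpha_{st}^{\,bc}\,\hat\beta_{cb'}^{\,ts'}.\tag{12}$$
The matrix $N$ does not depend on $j$.

2\. *The eigenvalues of $U$ are the numbers $\lambda$.* Write the target of $\alpha^{\otimes j}$ as $YgD$. By definition,
$$U=r_6(Y,Y^{k-1})^{-1}\;H(\beta^{\otimes j})\;r_6(Yg,D)\;H(\alpha^{\otimes j}).$$
Both occurrences of $r_6$ may be replaced by $\rho$, since the factors $S^{\pm6}$ cancel. By (6), $\rho_{Yg,D}=\rho_{g,DY}\,\rho_{Y,gD}$.

Let $\alpha':g^*Y^k\to DY$ insert $\mathrm{coev}_g$ after the copies of $Y$ numbered $2,4,\dots,k-2$. Naturality of $\rho$ gives
$$\rho_{Y,Y^{k-1}}\,U\,\rho_{Y,Y^{k-1}}^{-1}=H\big(\beta^{\otimes j}(\alpha'\otimes1_g)\big)\;\rho_{g,\,g^*Y^k}\;H(\mathrm{coev}_g\otimes1).$$
The zigzag identities and the hexagon for $\sigma$ give
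$$\beta^{\otimes j}(\alpha'\otimes1_g)=(\mathrm{ev}_g\otimes1)(1_{g^*}\otimes\sigma_{Y^k,g}).$$
By (7) and naturality of $\sigma$, this conjugate of $U$ sends $f:L\to Y^k$ to
$$f\circ(\mathrm{ev}_g\otimes1_L)(1_{g^*}\otimes\sigma_{L,g})(e_{g^*}\otimes1_g)(1_L\otimes\mathrm{coev}'_g).$$

On a simple central summand of $L$ we may replace $\sigma_{L,g}$ by $\lambda e_g$. The hexagon and naturality for $e$ then reduce the expression to $\lambda\dim(g)f=\lambda f$.

So the eigenvalues of $U$ are cube roots of unity, and those different from $1$ come exactly from the summands of kind 3. Such a summand has underlying object $g^i+Y$ for some $i$. Write $Y^k=a(1+g+g^2)+bY$. Comparing dimensions gives $a+b=3^{k-1}$, so each such summand contributes $3^{k-1}$ eigenvalues. Consequently
$$\operatorname{Tr}N^j=m_0+m_1\omega+m_2\omega^2,\qquad m_1+m_2=3^{k-1}\nu_3(k),\tag{13}$$
where the $m_i$ are integers depending on $j$.

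3\. *Reduction modulo 2.* Let $\xi_1,\dots,\xi_l$ be the distinct nonzero eigenvalues of $N$. Embed the finitely generated field $\mathbb Q(\omega,\xi_1,\dots,\xi_l)$ in $\overline{\mathbb Q}_2$. By (13), the numbers $\operatorname{Tr}N^j$ with $j\ge2$ are 2-adically bounded.

Inverting a Vandermonde matrix expresses each $\xi_i^j$ as a linear combination of $\operatorname{Tr}N^j,\dots,\operatorname{Tr}N^{j+l-1}$, with coefficients independent of $j$. So the powers of $\xi_i$ are bounded, and $\xi_i$ is a 2-adic integer.

The residues of the $\xi_i$ lie in $\overline{\mathbb F}_2$. Choose $o_2\ge1$ such that the $o_2$-th power of each residue is $0$ or $1$. If $o_2\mid j$, the residue of $\operatorname{Tr}N^j$ lies in $\mathbb F_2$.

By (13), that residue is $(m_0+m_2)+(m_1+m_2)\omega$. The residue of $\omega$ is a root of $t^2+t+1$, so it is not in $\mathbb F_2$. Hence $m_1+m_2$ is even, and
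$$\nu_3(k)\text{ is even whenever }2o_2\mid k.\tag{14}$$

### 3.6 Proof of Theorem 1.2

Suppose there is a localization of dimension $d$, or a unitary R-matrix of type $(e^{\pm i\pi/3},\frac12,d)$. By 2.2 we have maps as in (2). Take $k=4o_1o_2$. By (9), (11) and (14), the number $3(d/2)^{6k}$ is an even integer. So $d/2$ has positive 2-adic valuation, and $4\mid d$.

Conversely, the amplifications of the four-dimensional matrices in 2.3 have the types $(e^{\pm i\pi/3},\frac12,4m)$ for all $m\ge1$. By 2.2 they yield localizations of the same dimensions. ∎

### 3.7 Proof of Corollary 1.3

Normalize the spectrum to $\{-1,q\}$. If $q=1$, the R-matrix is involutive. Otherwise 1.1 and 1.2(2) show that its type is the type of an amplification of a matrix from 2.3. The type determines the equivalence class. ∎

## 4. An example

On $n+1$ qubits numbered $0,\dots,n$, put
$$u_s=i\,z_s,\qquad v_s=i\,x_{s-1}x_sx_{s+1}\qquad(1\le s\le n-1).$$
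These operators satisfy the quaternion and commutation relations used in 2.3, and they commute when their indices differ by at least 2. They therefore represent the same Hecke tower with one qubit per strand, apart from one extra qubit. This is a generalized localization of the kind found in [GHR]. Its generators act on three sites, and Theorem 1.2 shows that generators acting on two sites cannot achieve the same growth of dimension.

Characters give no obstruction either. For any $m$ and $n$, take $m^n\dim A$ copies of $\operatorname{Hom}(A,X^n)$ for each simple $A$. After rescaling the braiding by a phase, this is a unitary braid representation of dimension $(2m)^n$ with exactly the character required for the type $(e^{i\pi/3},\frac12,2m)$. For odd $m$ these representations exist for every $n$, but no single R-matrix produces them all.

## 5. The hypotheses

Unitarity of $R$ is used only in Section 2. It cannot simply be omitted from 1.2(2): the R-matrix of quantum $\mathfrak{gl}(1|1)$ has dimension 2 and eigenvalues $-1$ and $q$, each with multiplicity 2, for every $q\ne0,-1$.

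What the proof requires is that the Hecke representations factor through the algebras $\operatorname{End}(X^n)$. Under that assumption Section 3 gives $4\mid d$, with no inner product on $W$ and no injectivity assumption on the maps $\phi_n$.
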